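\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Wiener criterion for the nonlocal Stefan problem]{The Wiener criterion for the nonlocal Stefan problem with arbitrary enthalpy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the temperature in the nonlocal Stefan problem attains its exterior datum. The diffusion is of fractional $p$-Laplace type with $p\ge2$ and a measurable kernel, and the latent heat is an arbitrary maximal monotone graph. In every dimension, divergence of the elliptic Wiener integral implies continuity at the lateral boundary. The modulus is the reciprocal of that integral, with a constant that depends on the graph only through the total latent heat. For time-independent kernels the condition is also necessary. For the two-phase graph we obtain an exponential estimate of Maz'ya type, which improves the known logarithmic boundary modulus to a H\"older one.
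\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the boundary behaviour of the temperature $u$ in the nonlocal Stefan problem
\begin{equation}\label{eq}
\partial_t(u+\beta(u))+\mathcal Lu\ni0\quad\text{in }\Omega_T=\Omega\times(0,T].
\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is any bounded open set, and $\beta$ is any maximal monotone graph with domain $\R$. The operator is
\[
\mathcal Lu(x,t)=2\,\mathrm{p.v.}\int_{\R^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\,k(x,y,t)\,dy,
\]
where $0<s<1$, $p\ge2$, and $k$ is measurable, symmetric in $x,y$, and satisfies $\Lambda^{-1}\le k\le\Lambda$.

The Stieltjes measure $d\beta$ describes the latent heat. One atom gives the two-phase problem. We also allow infinitely many transition temperatures, singular continuous parts and unbounded densities. In particular, bounded signed solutions of the porous medium type equations $\partial_t(|u|^{q-1}u)+\mathcal Lu=0$, $0<q\le1$, are covered.

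\subsection{History and Motivation}
For the classical two-phase problem, continuity of the temperature goes back to \cite{CE83,DiB82,Zie82}. Ziemer \cite{Zie82} also treated lateral boundary points that are regular for the Laplacian. Boundary moduli of logarithmic type were found under a measure density condition in \cite{DiB86,BKLU18,Lia22}, the last two papers allowing $p$-Laplace diffusion.

General graphs are harder, because no range of temperatures need be free of latent heat. DiBenedetto and Vespri \cite{DV95} proved interior continuity for quasilinear operators of linear growth in the plane, and for the Laplacian in all dimensions. See \cite{GSV04} for boundary results, and \cite{GL22} for separated jumps and an account of the problem.

Without latent heat, regular boundary points are characterized by Wiener's criterion. For second order equations of $p$-Laplace type we refer to \cite{Maz70,GZ77,KL96,GL20,AP26}. For the elliptic equation $\mathcal Lu=0$ the criterion is due to Kim, Lee and Lee \cite{KLL23}; see also \cite{BBK24,KLW26}.

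The nonlocal two-phase problem was studied by Athanasopoulos, Caffarelli and Milakis \cite{ACM22} for $p=2$, and by Kim, Lee and Prasad \cite{KLP25} for $p>2$. Related recent work on nonlocal nonlinear diffusion includes \cite{HJX26,Li26}. Our starting point is \cite{KLP25}. There $\beta$ is the Heaviside graph, the complement of $\Omega$ has positive measure density, and the oscillation at the lateral boundary is bounded by a small power of $1/|\ln r|$. This leaves three questions. What is the exact condition on $\Omega$? Does it depend on the latent heat? Is the logarithm at the boundary really there? We answer them below. We know of no earlier Wiener criterion for a nonlocal equation with a phase transition.

\subsection{Oscillation Estimates near the Boundary}
Let $[f]$ be the Gagliardo seminorm of $W^{s,p}(\R^n)$, and let $W^{s,p}_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in that space. The tail space $L^{p-1}_{sp}(\R^n)$ consists of the functions $f$ with $\int|f|^{p-1}(1+|y|)^{-n-sp}dy<\infty$. Write
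\[
\mathcal E_t(u,\varphi)=\iint_{\R^{2n}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\,k(x,y,t)\,dx\,dy .
\]

\begin{definition}\label{def.sol}
Fix a bounded open set $\Omega'\Supset\Omega$. A \emph{datum} is a function
\[
g\in L^p(0,T;W^{s,p}(\Omega'))\cap L^\infty(0,T;L^{p-1}_{sp}(\R^n))\cap C(\overline{\Omega'}\times[0,T]).
\]
We call $u$ a \emph{bounded weak solution} of \eqref{eq} with datum $g$ if $u-g\in L^p(0,T;W_0^{s,p}(\Omega))\cap L^\infty(\Omega_T)$ and there is a measurable selection $e\in u+\beta(u)$ with
\[
-\iint_{\Omega_T}e\,\partial_t\varphi\,dx\,dt+\int_0^T\mathcal E_t(u,\varphi)\,dt=0
\]
for all $\varphi\in L^p(0,T;W_0^{s,p}(\Omega))\cap W^{1,2}(0,T;L^2(\Omega))$ that vanish near $t=0$ and $t=T$.
\end{definition}

The solution is not assumed to be a limit of regularized solutions. For $z_0=(x_0,t_0)$ put $Q_r(z_0)=B_r(x_0)\times(t_0-r^{sp},t_0]$ and
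\[
\mathrm{Tail}(u;Q_r(z_0))=\esssup_{t_0-r^{sp}<t<t_0}\Big(r^{sp}\int_{\R^n\setminus B_r(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{\frac1{p-1}}.
\]
For a compact subset $K$ of a ball $B$, let $\capa(K,B)=\inf\{[f]^p:f\in C_c^\infty(B),\ f\ge1\text{ on }K\}$. The capacity density and the Wiener integral at $x_0\in\partial\Omega$ are
\[
\delta(r)=\Big(\frac{\capa(\overline{B_r(x_0)}\setminus\Omega,B_{2r}(x_0))}{r^{n-sp}}\Big)^{\frac1{p-1}},\qquad W(r,\cR)=\int_r^{\cR}\delta(\rho)\,\frac{d\rho}\rho .
\]

\begin{theorem}\label{thm.main}
Let $u$ be a bounded weak solution of \eqref{eq} with datum $g$. Let $x_0\in\partial\Omega$ and $Q=Q_{\cR}(z_0)\subset\Omega'\times(0,T]$. Suppose that $N\ge1$ and $L\ge0$ satisfy
\[
\|u\|_{L^\infty(Q)}+\|g\|_{L^\infty(Q)}+\mathrm{Tail}(u;Q)\le N,\qquad d\beta([-N,N])\le L.
\]
Then there is $c=c(n,s,p,\Lambda,N,L)$ such that, for $0<r\le\cR$,
\begin{equation}\label{main}
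\inf_Qg-\frac{c}{1+W(r,\cR)}\le\essinf_{Q_r(z_0)}u\le\esssup_{Q_r(z_0)}u\le\sup_Qg+\frac{c}{1+W(r,\cR)} .
\end{equation}
\end{theorem}

For the two-phase graph the decay is exponential in $W$, as it is for harmonic functions.

\begin{theorem}\label{thm.stefan}
In Theorem \ref{thm.main}, assume also that $d\beta$ is concentrated at $0$. Then \eqref{main} holds with $c\exp(-W(r,\cR)/c)$ in place of $c/(1+W(r,\cR))$.

In particular, suppose that $\delta(\rho)\ge\delta_0>0$ and $\osc_{Q_\rho(z_0)}g\le c_g(\rho/\cR)^{\alpha_g}$ for $0<\rho\le\cR$, where $\alpha_g>0$. Then
\[
\essosc_{Q_r(z_0)}u\le C(r/\cR)^{\alpha'}\qquad(0<r\le\cR),
\]
where $C$ and $\alpha'>0$ depend only on $n,s,p,\Lambda,N,L,\delta_0,c_g,\alpha_g$.
\end{theorem}

The constants are uniform, even when the datum crosses the melting temperature.

\begin{remark}
In \cite{KLP25}, $u-g$ and the test functions are only required to vanish a.e.\ outside $\Omega$. Our proofs apply unchanged in that setting if, in the capacity, one takes $f\in W^{s,p}(\R^n)$ with $f=0$ a.e.\ outside $B$ and $f\ge1$ a.e.\ on $K$. By Poincar\'e's inequality, the measure density condition then gives $\delta\ge\delta_0$. So Theorem \ref{thm.stefan} applies under the geometric hypothesis of \cite{KLP25}.
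\end{remark}

\subsection{The Wiener criterion}
Call $x_0\in\partial\Omega$ \emph{regular} for $(\beta,k)$ if, for every datum $g$, every bounded weak solution with datum $g$, and every $t_0\in(0,T]$,
\begin{equation}\label{limit}
\operatorname*{ess\,lim}_{\Omega_T\ni z\to(x_0,t_0)}u(z)=g(x_0,t_0).
\end{equation}

\begin{theorem}\label{thm.wiener}
Let $n\ge1$, $0<s<1$, $p\ge2$ and $x_0\in\partial\Omega$.
\begin{enumerate}
\item If $W(0,1)=\infty$, then $x_0$ is regular for every graph $\beta$ and every kernel $k$.
\item If $W(0,1)<\infty$, then for every $\beta$ and every time-independent $k$ there is a bounded weak solution with Lipschitz datum for which \eqref{limit} fails at all $t_0$.
\end{enumerate}
\end{theorem}

Thus, for the fractional $p$-Laplacian, the regular points do not depend on the enthalpy and are exactly those of the elliptic equation. The points with $W(0,1)<\infty$ form a set of zero Sobolev capacity \cite[Theorems 1.5 and 1.7]{BBK24}. Hence in any bounded open set the temperature attains its datum at quasi every boundary point, at all positive times.

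The new part of Theorem \ref{thm.wiener} is (1); part (2) is inherited from the elliptic theory. We do not prove necessity for an individual time-dependent kernel, and we do not treat $p<2$.

\subsection{Technical Tools}
Wiener's series diverges with no room to spare. Near the boundary, however, latent heat can absorb the flux sent out by the complement. At a given scale the resulting loss is measured by the largest average slope $\Theta$ of the enthalpy near the current supremum of $u$. This number need not stay bounded as the scale shrinks.

Our main estimate, Proposition \ref{prop.key}, says that the loss is at most $\Theta^\gamma$ with $\gamma<1$. Now $\Theta$ is controlled by the maximal function of $d\beta$, and every power of a maximal function below the first is locally integrable. Therefore the losses can be summed over all scales, whatever the graph.

To obtain $\gamma<1$ we follow the heat $D(t)$ that arrives by long jumps. It enters the energy inequality through the ``good term'' used in \cite{CCV11,Coz17,APT25,Lia24,KLP25}. The same quantity also bounds the enthalpy stored near the complement. We combine these two facts with a flux estimate, whose test function comes from the elliptic theory \cite{GZ77,KLL23}. For $p>2$ one time interval suffices. For $p=2$ that argument gives only a loss slightly worse than $\Theta$, and we gain a power by using the longer memory of a ball whose radius is a small power of $\Theta$. Long jumps are essential throughout, and we make no claim as $s\to1$.

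\subsection{Organization of the paper}
Section \ref{s2} reduces the problem to a normalized class of functions. Section \ref{s3} contains the energy estimates and a De Giorgi type lemma, and Section \ref{s4} the capacity estimate. Theorems \ref{thm.main} and \ref{thm.stefan} are proved in Section \ref{s5}, and Theorem \ref{thm.wiener} in Section \ref{s6}.

\section{Preliminaries}\label{s2}
Until Section \ref{s5}, constants $c\ge1$ depend only on $n,s,p,\Lambda$ unless indicated otherwise. We use the following standard facts.

With $\sigma=\min\{sp/n,1/2\}$, Sobolev's inequality gives
\begin{equation}\label{sob}
\|f\|^p_{L^{p/(1-\sigma)}}\le c[f]^p\quad\text{for $f\in W^{s,p}(\R^n)$ supported in }B_2 .
\end{equation}
Cutoff functions and Poincar\'e's inequality give
\begin{equation}\label{delta}
\delta(r)\le c,\qquad \delta(\rho)\le c\,\delta(r)\quad\text{for }r/2\le\rho\le r.
\end{equation}
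For a finite measure $\nu$ on $\R$, let $\mathcal M\nu(\xi)=\sup_{\ell>0}\nu([\xi-\ell,\xi+\ell])/\ell$. The weak type $(1,1)$ bound yields Kolmogorov's inequality: for every interval $I$ and $0<\gamma<1$,
\begin{equation}\label{kol}
\int_I(\mathcal M\nu)^\gamma\,d\xi\le c(\gamma)\,|I|^{1-\gamma}\,\nu(\R)^\gamma .
\end{equation}
Finally, if $0\le V_{i+1}\le C_1C_2^iV_i^{1+\sigma}$ with $C_1,C_2>1$, and $0\le V_0\le C_1^{-1/\sigma}C_2^{-1/\sigma^2}$, then $V_i\to0$ \cite[Chapter I, Lemma 4.1]{DiB93}.

Let $u$ and $Q$ be as in Theorem \ref{thm.main}, with $x_0=0$. Fix a level $\kappa$ and define $M_0$ and $\nu$ by
\begin{equation}\label{kappa}
\kappa\ge\sup_Qg,\quad|\kappa|\le N,\qquad M_0=\esssup_Qu,\qquad \nu=d\beta\big|_{(\kappa,M_0]} .
\end{equation}
Thus $\nu(\R)\le L$. The next lemma is a version of the convexity argument of Alt and Luckhaus \cite{AL83}.

\begin{lemma}\label{lem.entropy}
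Let $G$ be nondecreasing and Lipschitz, with $G=0$ on $(-\infty,\kappa]$. Put $\widehat G(e)=\int_{-\infty}^eG((\mathrm{id}+\beta)^{-1}(\xi))\,d\xi$. For Lipschitz $\phi\ge0$ with compact support in $B_{\cR}$,
\[
\frac d{dt}\int_\Omega\widehat G(e)\phi\,dx+\mathcal E_t(u,G(u)\phi)\le0
\]
in the sense of distributions on $(t_0-\cR^{sp},t_0)$.
\end{lemma}

\begin{proof}
Let $\chi(t)\ge0$ be smooth with compact support in this interval, and set $\varphi=G(u)\phi\chi$. Then $\varphi\in L^p(0,T;W^{s,p}(\R^n))$, and $\varphi$ lies between $0$ and a multiple of $(u-g)_+$. Hence $\varphi\in L^p(0,T;W_0^{s,p}(\Omega))$. Test the equation with $h^{-1}\int_t^{t+h}\varphi$. Since $\widehat G$ is convex and $\widehat G'(e)=G(u)$, the time term is
\[
\iint\frac{e(t)-e(t-h)}h\,\varphi(t)\ge\iint\frac{\widehat G(e(t))-\widehat G(e(t-h))}h\,\phi\chi(t).
\]
Now let $h\downarrow0$.
\end{proof}

We shall work with the rescaled distance of $u$ from an upper bound. The following definition lists the properties that are needed. We abbreviate $v(x,t)$ to $v_x$, and $c_*=c_*(n,s,p,\Lambda)$ is the constant produced by Lemma \ref{lem.norm}.

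\begin{definition}\label{def.norm}
Let $\Theta\ge2$, $R\ge1$, $\omega\ge1$ and $0\le P\le c_*\omega^{p-1}$, and let $I$ be a bounded open interval. A pair $(v,E)$ on $B_{4R}\times I$ is \emph{normalized} if the following hold.

(N1) We have $v=\Phi(E)\in L^p(I;W^{s,p}(B_{4R}))$, $E\ge0$ and $0\le v\le\omega$. Here $\Phi$ is nondecreasing and $1$-Lipschitz on $[0,\infty)$, with $\Phi(0)=0$ and
\[
b(\ell):=\sup\{\xi:\Phi(\xi)\le\ell\}\le\Theta(1+\ell)\qquad(0\le\ell\le\omega).
\]

(N2) If $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$, then $[v(t)\zeta^2]^p\ge\omega P$ for a.e.\ $t$.

(N3) Let $F\ge0$ be nonincreasing and Lipschitz, with $F=0$ on $[\omega,\infty)$, and put $\Psi_F(E)=\int_E^\infty F(\Phi(\xi))\,d\xi$. For Lipschitz $\phi\ge0$ supported in $\overline{B_{3R}}$,
\begin{multline}\label{N3}
\frac d{dt}\int\Psi_F(E)\phi\,dx+\int(v_y-v_x)^{p-1}\big(F(v_x)\phi_x-F(v_y)\phi_y\big)\,d\pi_t\\
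\le c_*R^{-sp}\int(1+v)^{p-1}F(v)\phi\,dx
\end{multline}
in the sense of distributions. Here $d\pi_t=2k(x,y,t)|x-y|^{-n-sp}dx\,dy$ is restricted to $\{x,y\in B_{4R}:v_x\le v_y\}$, and $k$ is some symmetric kernel with $\Lambda^{-1}\le k\le\Lambda$.
\end{definition}

\begin{lemma}\label{lem.norm}
Let $r,\eta>0$, $R\ge1$, $\Theta\ge2$ and $\kappa+\eta\le\mu\le M_0$. Suppose that $u\le\mu$ a.e.\ in $B_{4Rr}\times I'\subset Q$, and that
\begin{gather}
(Rr)^{sp}\int_{|y|>4Rr}\frac{(u(y,t)-\mu)_+^{p-1}}{|y|^{n+sp}}\,dy\le\eta^{p-1}\quad\text{for a.e. }t\in I',\label{tail}\\
\ell+\eta^{-1}\nu([\mu-\eta\ell,\mu])\le\Theta(1+\ell)\quad\text{for }\ell\ge0.\label{slope}
\end{gather}
Put $\omega=(\mu-\kappa)/\eta$ and $P=(\omega\delta(r))^{p-1}$. Then
\[
v(x,t)=\min\Big\{\omega,\ \frac{\mu-u(rx,\eta^{2-p}r^{sp}t)}{\eta}\Big\}
\]
is the first component of a normalized pair on $B_{4R}\times\eta^{p-2}r^{-sp}I'$.
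\end{lemma}

\begin{proof}
Let $b(\ell)$ be the left side of \eqref{slope}, and let $\Phi(\xi)=\min\{\ell\ge0:b(\ell)\ge\xi\}$. In the rescaled variables set $E=(\mu+\max\beta(\mu)-e)/\eta$ where $u>\kappa$, and $E=b(\omega)$ elsewhere. This gives (N1). The bound on $P$ follows from \eqref{delta}.

For a.e.\ $t$, the function $(\omega-v)\zeta^2$ is a limit in $W^{s,p}(\R^n)$ of functions $\varphi_i\in C_c^\infty(r^{-1}\Omega\cap B_2)$. Each $\zeta^2-\varphi_i/\omega$ is admissible for $\capa(\overline{B_1}\setminus r^{-1}\Omega,B_2)=\delta(r)^{p-1}$. These functions converge to $v\zeta^2/\omega$, which proves (N2).

For (N3), apply Lemma \ref{lem.entropy} with $G(u)=F((\mu-u)_+/\eta)$ and rescale. Since $F(\omega)=0$, truncation at the level $\omega$ can only decrease the contribution of pairs $x,y\in B_{4R}$ to the left side of \eqref{N3}. If $|x|\le3R$ and $|y|\ge4R$, then $|x-y|\ge|y|/4$. By \eqref{tail}, these pairs are bounded by the right side of \eqref{N3}.
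\end{proof}

In Sections \ref{s3} and \ref{s4}, $(v,E)$ is a normalized pair. ``For large $\Theta$'' means that $\Theta$ exceeds a number depending only on $n,s,p,\Lambda$. We put
\[
D(t)=\int_{B_{4R}}\frac{v(y,t)^{p-1}}{(1+|y|)^{n+sp}}\,dy,\qquad A=(\ln\Theta)^{p+2}.
\]
A \emph{good time} is a Lebesgue point of $t\mapsto E(t)\in L^1(B_{4R})$. Almost every time is good, and \eqref{N3} may be integrated between any two good times.

For $v_x\le v_y$, distinguishing the cases $\phi_y\le\phi_x$ and $\phi_y>\phi_x$ gives
\begin{equation}\label{pt}
F(v_x)\phi_x-F(v_y)\phi_y\ge(F(v_x)-F(v_y))\max\{\phi_x,\phi_y\}-F(v_x)(\phi_y-\phi_x)_+ .
\end{equation}

\section{Energy Estimates and a De Giorgi Type Lemma}\label{s3}
For $1\le\ell\le\omega$, write $z=(\ell-v)_+$, and write $\Psi_\ell$ for $\Psi_F$ with $F=(\ell-\,\cdot\,)_+$. The function $\Psi_\ell$ is convex, it vanishes on $[b(\ell),\infty)$, and $\Psi_\ell'(E)=-z$. Since $\Phi$ is $1$-Lipschitz, we have for $0\le\ell'\le\ell$
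\begin{equation}\label{psi}
\max\big\{\tfrac12z^2,\ (\ell-\ell')(b(\ell')-E)_+\big\}\le\Psi_\ell(E)\le b(\ell)z .
\end{equation}

\begin{lemma}\label{lem.cacc}
Let $1\le\rho\le3R$ and $0<d\le\rho$. Let $\zeta\in C_c^\infty(B_\rho)$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|\le4/d$. Then
\begin{equation}\label{cacc}
\frac d{dt}\int\Psi_\ell(E)\zeta^p\,dx+\frac1c[z\zeta]^p+\frac{D(t)}{c\rho^{n+sp}}\int z\zeta^p\,dx\le\frac{c\,\ell^p}{d^{sp}}\,\big|\{z(t)\zeta>0\}\big| .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{N3} with $\phi=\zeta^p$. For $v_x\le v_y$ we have
\[
(v_y-v_x)^{p-1}(z_x\zeta_x^p-z_y\zeta_y^p)\ge\tfrac1c|z_x\zeta_x-z_y\zeta_y|^p+(v_y-\ell)_+^{p-1}z_x\zeta_x^p-c\ell^p|\zeta_x-\zeta_y|^p .
\]
If $v_y\le\ell$, this follows from \eqref{pt} and Young's inequality. If $v_x<\ell<v_y$, it follows from $(v_y-v_x)^{p-1}\ge z_x^{p-1}+(v_y-\ell)^{p-1}$. If $z\zeta$ vanishes at both points, it holds without the last term.

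Since $\int|\zeta_x-\zeta_y|^p|x-y|^{-n-sp}dy\le cd^{-sp}$, the last term contributes at most the right side of \eqref{cacc}. So do the right side of \eqref{N3} and the part of $[z\zeta]^p$ in which one point lies outside $B_{4R}$. Finally, $(v_y-\ell)_+^{p-1}\ge2^{2-p}v_y^{p-1}-\ell^{p-1}$, and so for $x\in B_\rho$
\[
\int_{B_{4R}}\frac{(v_y-\ell)_+^{p-1}}{|x-y|^{n+sp}}\,dy\ge\int_{B_{4R}}\frac{(v_y-\ell)_+^{p-1}}{(\rho+|y|)^{n+sp}}\,dy\ge\frac{D(t)}{c\rho^{n+sp}}-\frac{c\ell^{p-1}}{\rho^{sp}}.\qedhere
\]
\end{proof}

A lower bound on $D$ that holds at all times lifts $v$ pointwise. The required bound is only logarithmic in $\Theta$.

\begin{lemma}\label{lem.dg}
Let $\Theta$ be large and $\omega\ge4$. If $D\ge A$ a.e.\ on $(t_*-\Theta^2,t_*)\subset I$, then $v\ge2$ a.e.\ in $B_{1/2}\times(t_*-1,t_*)$.
\end{lemma}

\begin{proof}
Assume $t_*=0$. Take $2\le\ell'<\ell\le4$, $\frac12\le\rho'<\rho\le2$ and $1\le\tau'<\tau\le\Theta^2$. Let $V$ be the measure of $\{v<\ell\}\cap(B_\rho\times(-\tau,0))$, define $V'$ likewise with the primed parameters, and put
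\[
\Gamma=(\rho-\rho')^{-sp}+\Theta/(\tau-\tau').
\]
Use \eqref{cacc} in $B_2$, with a cutoff $\zeta$ between $B_{\rho'}$ and $B_\rho$. Multiply it by a piecewise linear function of $t$ that rises from $0$ at $-\tau$ to $1$ at $-\tau'$. By \eqref{psi}, $\Psi_\ell(E)\le20\Theta\mathbf 1_{\{v<\ell\}}$, and we obtain
\[
\esssup_{-\tau'<t<0}\int z^2\zeta^p\,dx+\int_{-\tau'}^0[z\zeta]^p\,dt+A\int_{-\tau'}^0\!\int z\zeta^p\,dx\,dt\le c\Gamma V .
\]
The third term gives the first of the following inequalities. The other two terms and \eqref{sob} give the second:
\begin{equation}\label{two}
V'\le\frac{c\Gamma V}{A(\ell-\ell')},\qquad V'\le\frac{c(\Gamma V)^{1+\sigma}}{(\ell-\ell')^{p+2\sigma}} .
\end{equation}

Let $m=\lceil(4+1/\sigma)\ln\Theta\rceil$. Pass from $(\ell,\rho,\tau)=(4,2,2+m\Theta)$ to $(3,1,2)$ in $m$ equal steps. By the first inequality, each step multiplies the measure by at most $cm^{1+sp}/A\le\exp(-1)$. The measure $V_0$ belonging to $(3,1,2)$ therefore satisfies
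\[
V_0\le cm\Theta\exp(-m)\le\Theta^{-2-1/\sigma}.
\]
Next let $V_i$ belong to $(2+2^{-i},\frac12+2^{-i-1},1+2^{-i})$. The second inequality in \eqref{two} gives $V_{i+1}\le c^{i+1}\Theta^{1+\sigma}V_i^{1+\sigma}$. Hence $V_i\to0$ for large $\Theta$.
\end{proof}

The next lemma says how much latent heat is overcome by a given total amount of $D$. For $1\le\rho\le2R$, fix $\zeta_\rho\in C_c^\infty(B_{3\rho/2})$ with $0\le\zeta_\rho\le1$, $\zeta_\rho=1$ on $B_\rho$, and $|\nabla\zeta_\rho|\le4/\rho$.

\begin{lemma}\label{lem.melt}
Let $J=(t_1,t_2)\subset I$, where $t_2$ is a good time. Let $0\le E_0<E_1$, and suppose that $\int_{B_{3\rho/2}}(E_0-E(t))_+\,dx\le Z$ for a.e.\ $t\in J$. Then
\begin{multline}\label{melt}
\int\big(\Psi_\ell(E(t_2))-\Psi_\ell(E_1)\big)\zeta_\rho^p\,dx\\
\le\ell Z+c\rho^n\ell E_1\exp\Big(-\frac{\int_JD\,dt}{c\rho^{n+sp}(E_1-E_0)}\Big)+c\ell^p\rho^{n-sp}|J| .
\end{multline}
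If $E_0=0$, one may take $Z=0$.
\end{lemma}

\begin{proof}
By convexity,
\[
\Psi_\ell(E)-\Psi_\ell(E_1)\le z(E_1-E)\le z(E_1-E_0)+\ell(E_0-E)_+ .
\]
So $Y(t)=\int(\Psi_\ell(E)-\Psi_\ell(E_1))\zeta_\rho^p\,dx-\ell Z$ satisfies $Y\le(E_1-E_0)\int z\zeta_\rho^p\,dx$. Also $Y\le c\rho^n\ell E_1$. Lemma \ref{lem.cacc} gives
\[
Y'+\frac{D}{c\rho^{n+sp}(E_1-E_0)}\,Y\le c\ell^p\rho^{n-sp},
\]
and Gronwall's lemma completes the proof.
\end{proof}

\section{The Capacity Estimate}\label{s4}
The complement supplies heat at the rate $P$. This heat is either stored nearby or becomes visible in $D$.

\begin{lemma}\label{lem.flux}
Let $0<\vartheta<1$ and $J=(t_1,t_2)\subset I$, where $t_2$ is a good time. Then
\begin{equation}\label{flux}
P|J|\le c\,\Theta\,(1+D(t_2))+c\Big(|J|+\int_JD\,dt\Big)^{1+\vartheta},
\end{equation}
where $c=c(n,s,p,\Lambda,\vartheta)$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,\frac14]$ with $(1-\theta)/(1-(1+\sigma)\theta)\le1+\vartheta$, and put $\varepsilon=\theta\sigma/p$. We use \eqref{N3} with $\phi=\zeta^{2p}$, where $\zeta=\zeta_1$, and with
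\[
F(\ell)=1-\frac\ell\omega+(1+\ell)^{-\varepsilon}-(1+\omega)^{-\varepsilon}\qquad(0\le\ell\le\omega).
\]
Then $0\le F\le2$. Moreover $\Psi_F(0)-\Psi_F(E)$ lies between $\int_0^vF\ge v/2$ and $2E$. Since $E\le\Theta(1+v)$ and $p\ge2$, the stored enthalpy $S(t)=\int(\Psi_F(0)-\Psi_F(E))\zeta^{2p}dx$ satisfies
\begin{equation}\label{S}
\frac12\int v\zeta^{2p}\,dx\le S(t)\le c\,\Theta(1+D(t)).
\end{equation}
With $\bar\zeta=\max\{\zeta_x,\zeta_y\}$, define
\[
X(t)=\int(v_y-v_x)^p\Big(\frac1\omega+\frac\varepsilon{(1+v_y)^{1+\varepsilon}}\Big)\bar\zeta^{2p}\,d\pi_t,\qquad
Y(t)=\int(1+v)^{(1+\varepsilon)(p-1)}\zeta^p\,dx .
\]
The first term on the right of \eqref{pt} contributes at least $X$ to \eqref{N3}. For the second term, Young's inequality gives
\[
2(v_y-v_x)^{p-1}(\zeta_y^{2p}-\zeta_x^{2p})_+\le\frac\varepsilon2\,\frac{(v_y-v_x)^p}{(1+v_y)^{1+\varepsilon}}\,\zeta_y^{2p}+c(1+v_y)^{(1+\varepsilon)(p-1)}\zeta_y^p|\zeta_x-\zeta_y|^p .
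\]
Therefore
\begin{equation}\label{Sprime}
S'\ge\tfrac12X-cY .
\end{equation}

If $h\ge0$ is nondecreasing and $v_x\le v_y$, then
\[
|h(v_y)\zeta_y^2-h(v_x)\zeta_x^2|\le(h(v_y)-h(v_x))\bar\zeta^2+2h(v_x)\bar\zeta|\zeta_x-\zeta_y|,
\]
and $h(v_x)\bar\zeta\le\max\{h(v_x)\zeta_x,h(v_y)\zeta_y\}$. Consequently
\[
[h(v)\zeta^2]^p\le c\int(h(v_y)-h(v_x))^p\bar\zeta^{2p}\,d\pi_t+c\int h(v)^p\zeta^p\,dx .
\]
We apply this twice. For $h(v)=\omega^{-1/p}v$ we use (N2) and $v\le\omega$. For $h(v)=(1+v)^{(p-1-\varepsilon)/p}$ we use $h(v_y)-h(v_x)\le(v_y-v_x)(1+v_y)^{-(1+\varepsilon)/p}$. Writing $f=(1+v)^{(p-1-\varepsilon)/p}\zeta^2$, we find
\begin{equation}\label{Pf}
P+[f]^p\le c(X+Y).
\end{equation}
Integrate \eqref{Sprime} from good times $t\in J$ to $t_2$. With \eqref{S} and \eqref{Pf}, the finite quantity
\[
\mathcal F=\esssup_J\int(1+v)\zeta^{2p}\,dx+\int_J[f]^p\,dt+P|J|
\]
is seen to satisfy
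\begin{equation}\label{F}
\mathcal F\le c\,\Theta(1+D(t_2))+c\int_JY\,dt .
\end{equation}

It remains to absorb the last term. By H\"older's inequality and \eqref{sob},
\[
\int_J\!\int(1+v)^{p-1-\varepsilon+\sigma}\zeta^{2p(1+\sigma)}=\int_J\!\int f^p\big((1+v)\zeta^{2p}\big)^\sigma\le c\,\mathcal F^{1+\sigma}.
\]
Our choices ensure $\varepsilon(p-1)/\theta\le\sigma-\varepsilon$ and $p/\theta\ge2p(1+\sigma)$. Hence, by H\"older's inequality again,
\[
\int_JY\,dt\le c\Big(\int_J\!\int_{B_2}(1+v)^{p-1}\Big)^{1-\theta}\mathcal F^{(1+\sigma)\theta}\le c\Big(|J|+\int_JD\,dt\Big)^{1-\theta}\mathcal F^{(1+\sigma)\theta}.
\]
Insert this in \eqref{F} and apply Young's inequality.
\end{proof}

We come to the main estimate. Define
\[
a=\frac1{100(n+4)},\qquad
\gamma=\begin{cases}\dfrac p{2(p-1)}&\text{if }p>2,\\[2mm]1-sa&\text{if }p=2.\end{cases}
\]
In both cases $\gamma<1$.

\begin{proposition}\label{prop.key}
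There is $\Theta_0=\Theta_0(n,s,p,\Lambda)\ge2$ with the following property. Let $(v,E)$ be normalized on $B_{4R}\times(t_-,t_+)$, with
\[
\Theta\ge\Theta_0,\qquad R=\Theta^a,\qquad P\ge\Theta^{\gamma(p-1)} .
\]
Then $v\ge2$ a.e.\ in $B_{1/2}\times(t_-+2\Theta^2,t_+)$.
\end{proposition}

\begin{proof}
Since $P\le c_*\omega^{p-1}$, we have $\omega\ge\Theta^\gamma/c$. So all levels used below are smaller than $\omega$. By Lemma \ref{lem.dg}, it suffices to prove that $D\ge A$ at every good time after $t_-+\Theta$. Suppose instead that
\begin{equation}\label{contra}
D(t_2)<A\quad\text{at a good time }t_2>t_-+\Theta .
\end{equation}
We shall bound $\int_JD$ on an interval $J$ ending at $t_2$, and then contradict Lemma \ref{lem.flux}.

\medskip\noindent\textbf{The case $p>2$.}
By \eqref{contra} and Chebyshev's inequality, there is a level $\ell=cA$ such that $v(t_2)\le\ell/2$ on at least half of $B_1$. Apply \eqref{melt} with $\rho=1$, $E_0=0$, $E_1=b(\ell)\le2\Theta\ell$ and $|J|=\varepsilon_1\ell^{2-p}$. By \eqref{psi}, the left side is at least $\ell^2/c$. For small $\varepsilon_1=\varepsilon_1(n,s,p,\Lambda)$ the last term is at most half of this. Therefore
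\[
\int_JD\,dt\le c\,\Theta A\ln\Theta .
\]
Use \eqref{flux} with $\vartheta=\min\{\frac12,\frac{p-2}8\}$. For large $\Theta$ it gives $P\le\Theta^{1+2\vartheta}<\Theta^{p/2}$, a contradiction.

\medskip\noindent\textbf{The case $p=2$.}
Now $P\ge\Theta^{0.99}$ and $R^{n+4}=\Theta^{0.01}$. Put
\[
\ell_0=\Theta^{0.01},\qquad\ell_1=\Theta^{3/4},\qquad J=(t_2-\varepsilon_1R^{2s},t_2),
\]
where $\varepsilon_1=\varepsilon_1(n,s,\Lambda)\in(0,1)$ is fixed in Step 2.

\emph{Step 1. Little latent heat remains below the level $\ell_0$.} We claim that at every good time $t\in J$,
\begin{equation}\label{deficit}
\int_{B_{2R}}(b(\ell_0)-E(t))_+\,dx\le R^n\Theta^{0.7}.
\end{equation}
Let $J'=(t-\Theta^{2/3},t)$. First we show that $\int_{J'}D\ge\Theta^{5/4}$. Otherwise there is a good time $t'$ in the second half of $J'$ with $D(t')\le4\Theta^{7/12}$. Then \eqref{flux} on $(t-\Theta^{2/3},t')$, with $\vartheta=\frac1{10}$, gives $\Theta^{0.99+2/3}\le c\,\Theta^{19/12}$. This is false for large $\Theta$.

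Now apply \eqref{melt} on $J'$, with $\ell=2\ell_0$, $\rho=2R$, $E_0=0$ and $E_1=b(2\ell_0)\le3\Theta\ell_0$. The argument of the exponential is at most $-\Theta^{0.23}/c$. With \eqref{psi} we obtain
\[
\ell_0\int_{B_{2R}}(b(\ell_0)-E(t))_+\,dx\le1+c\ell_0^2R^n\Theta^{2/3},
\]
and \eqref{deficit} follows.

\emph{Step 2. We prove that}
\begin{equation}\label{goal}
\int_JD\,dt\le c\,\Theta A\ln\Theta .
\end{equation}
By \eqref{contra}, the mean of $v(t_2)$ over $B_\rho$ is at most $c\rho^{2s}A$ for $1\le\rho\le R$. Hence $v(t_2)\le\ell_0$ on at least half of $B_1$, and on at least half of $B_R$. Also, for a suitable $E_*=c\,\Theta A$, the mean of $E(t_2)$ with respect to $\zeta_1^2\,dx$ is at most $E_*/2$. Note that $\ell_1^2|J|\le\ell_1\Theta^{0.76}$. One of three cases occurs.

(i) \emph{$b(4\ell_1)\ge E_*$.} Apply \eqref{melt} with $\ell=8\ell_1$, $\rho=1$, $E_0=0$ and $E_1=E_*$. On $[0,E_*]$ we have $\Psi_\ell'\le-4\ell_1$. By Jensen's inequality, the left side of \eqref{melt} is at least $\ell_1E_*/c$. The last term is at most $c\ell_1\Theta^{0.76}$ and can be absorbed. Thus $\int_JD\le cE_*$.

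(ii) \emph{$b(4\ell_1)<E_*$ and $b(2\ell_1)-b(\ell_0)\ge\Theta^{0.8}$.} Apply \eqref{melt} with $\ell=4\ell_1$, $\rho=1$, $E_0=0$ and $E_1=E_*$, so that $\Psi_\ell(E_1)=0$. On half of $B_1$ we have $E(t_2)\le b(\ell_0)$. By \eqref{psi} with $\ell'=2\ell_1$, the left side of \eqref{melt} is at least $\ell_1\Theta^{0.8}/c$. Again the last term can be absorbed, and $\int_JD\le cE_*\ln\Theta$.

(iii) \emph{$b(2\ell_1)-b(\ell_0)<\Theta^{0.8}$.} Apply \eqref{melt} with $\ell=2\ell_1$, $\rho=R$, $E_0=b(\ell_0)$ and $E_1=b(2\ell_1)\le3\Theta\ell_1$. By \eqref{deficit} we may take $Z=R^n\Theta^{0.7}$. By \eqref{psi}, the left side is at least $R^n\ell_1^2/c$. The term $\ell Z$ can be absorbed because $\Theta^{0.7}/\ell_1$ is small. The last term is $c\varepsilon_1R^n\ell_1^2$, and we fix $\varepsilon_1$ so that it can be absorbed too. Hence
\[
\int_JD\,dt\le cR^{n+2s}\Theta^{0.8}\ln\Theta\le\Theta .
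\]
This proves \eqref{goal} in all cases.

\emph{Step 3.} Insert \eqref{contra} and \eqref{goal} in \eqref{flux}, with $\vartheta=sa/4$. For large $\Theta$ we get
\[
\varepsilon_1\Theta^{2sa}P\le\Theta^{1+sa/2}.
\]
This contradicts $P\ge\Theta^{1-sa}$.
\end{proof}

\section{Estimates on the Lateral Boundary}\label{s5}
From now on, constants may also depend on $N$ and $L$. By translation and parabolic scaling, assume $z_0=0$ and $\cR=1$. The lower bounds in Theorems \ref{thm.main} and \ref{thm.stefan} follow from the upper bounds, applied to $-u$ and the graph $-\beta(-\,\cdot\,)$. So we only estimate $u$ from above. Let $\kappa$ and $\nu$ be as in \eqref{kappa}, and set
\[
r_j=2^{-j},\qquad\mathcal Q_j=B_{r_j}\times(-r_j^{sp/2},0),\qquad M_j=\esssup_{\mathcal Q_j}u,\qquad\delta_j=\delta(r_j),\qquad W_j=\sum_{i<j}\delta_i .
\]
If $r_{j+1}<r\le r_j$, then $Q_r\subset\mathcal Q_j$ up to a null set, and \eqref{delta} gives
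\begin{equation}\label{WW}
W(r,1)\le c(1+W_j).
\end{equation}

Fix $\alpha=\min\{s/4,(1-\gamma)/2\}$ and $\gamma'=\gamma+\alpha<1$. Put $h_0=1$ and $h_l=M_{l-1}-M_l\ge0$ for $l\ge1$. Define
\[
H_j=\sum_{l=0}^{j+1}2^{-\alpha(j-l)}h_l,\qquad\lambda_j=\sup_{\ell\ge H_j}\frac{\nu([M_j-\ell,M_j+\ell])}\ell .
\]
The number $H_j$ dominates both the decrease of the supremum and the tail, while $\lambda_j$ is the largest average density of latent heat around $M_j$. Directly from the definitions,
\begin{equation}\label{H}
2^{-\alpha j}\le H_j\le c,\qquad1+\lambda_j\le\frac c{H_j},\qquad M_l-M_{j+1}\le2^{\alpha(j-l)}H_j\quad(0\le l\le j).
\end{equation}

\begin{lemma}\label{lem.step}
There is $j_0=j_0(n,s,p,\Lambda,N,L)$ such that
\[
(M_j-\kappa)\delta_j\le cH_j(1+\lambda_j)^{\gamma'}\qquad\text{for }j\ge j_0 .
\]
\end{lemma}

\begin{proof}
Let $\Theta=\Theta_0+\lambda_j\le c2^{\alpha j}$ and $R=\Theta^a$. Choose the integer $i$ with $4R\le2^i<8R$. For $j_0$ large we have $i\le j$. Set
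\[
r=r_j,\qquad I'=(-r_j^{sp/2},0),\qquad\mu=M_{j-i},\qquad\eta=c_12^{\alpha i}H_j,
\]
with a constant $c_1\ge1$ fixed below. Then $u\le\mu$ a.e.\ in $B_{4Rr}\times I'$, and \eqref{H} gives
\begin{equation}\label{close}
0\le\mu-M_j\le\mu-M_{j+1}\le\eta .
\end{equation}
It suffices to prove that $(\mu-\kappa)\delta_j\le c\eta\Theta^\gamma$, because $\eta\le c\,\Theta^\alpha H_j$. If $\mu-\kappa<\eta$, this follows from \eqref{delta}. Otherwise we check the hypotheses of Lemma \ref{lem.norm}.

By \eqref{close}, the interval $[\mu-\eta\ell,\mu]$ lies within distance $\eta(1+\ell)\ge H_j$ of $M_j$. Its $\nu$-measure is thus at most $\lambda_j\eta(1+\ell)$, and \eqref{slope} holds.

For \eqref{tail}, let $t\in I'$. We have $(u-\mu)_+=0$ in $B_{r_{j-i}}$. On $B_{r_l}\setminus B_{r_{l+1}}$ with $0\le l<j-i$, \eqref{H} gives $(u-\mu)_+\le2^{\alpha(j-l)}H_j$. The region $|y|\ge1$ is controlled by $N\le N2^{\alpha j}H_j$. So the left side of \eqref{tail} is at most
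\[
c\,(2^{\alpha i}H_j)^{p-1}\sum_{l=0}^{j-i}2^{-(sp-\alpha(p-1))(j-i-l)}\le\eta^{p-1}
\]
for a suitable $c_1$.

Suppose now that $(\mu-\kappa)\delta_j\ge\eta\Theta^\gamma$, that is, $P\ge\Theta^{\gamma(p-1)}$. In the original variables, the waiting time in Proposition \ref{prop.key} is
\[
2\Theta^2\eta^{2-p}r_j^{sp}\le c2^{\alpha pj}r_j^{sp}\le cr_j^{3sp/4}.
\]
This is smaller than $r_j^{sp/2}-r_{j+1}^{sp/2}$ if $j_0$ is large. The proposition therefore gives $M_{j+1}\le\mu-2\eta$, contradicting \eqref{close}.
\end{proof}

\begin{lemma}\label{lem.sum}
For $j_0\le j_1\le j_2$,
\[
\sum_{j=j_1}^{j_2}(M_j-\kappa)\delta_j\le c\,(H_{j_1}+M_{j_1+1}-M_{j_2+1})^{1-\gamma'} .
\]
\end{lemma}

\begin{proof}
For $j\ge j_1$ write
\begin{equation}\label{split}
H_j=2^{-\alpha(j-j_1)}H_{j_1}+\sum_{l=j_1+2}^{j+1}2^{-\alpha(j-l)}h_l .
\end{equation}
We multiply by $(1+\lambda_j)^{\gamma'}$ and sum over $j$. By \eqref{H}, $1+\lambda_j\le c2^{\alpha(j-j_1)}/H_{j_1}$. So the first term of \eqref{split} contributes at most $cH_{j_1}^{1-\gamma'}$.

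Let $1\le l\le j+1$ and $\xi\in[M_l,M_{l-1}]$. Both $\xi$ and $M_j$ lie in $[M_{j+1},M_{l-1}]$, so $|\xi-M_j|\le2^{\alpha(j-l+1)}H_j$ by \eqref{H}. Hence $1+\lambda_j\le c2^{\alpha(j-l)}(1+\mathcal M\nu(\xi))$. Integrating in $\xi$ gives
\[
2^{-\alpha(j-l)}h_l(1+\lambda_j)^{\gamma'}\le c2^{-\alpha(1-\gamma')(j-l)}\int_{M_l}^{M_{l-1}}(1+\mathcal M\nu)^{\gamma'}\,d\xi .
\]
Sum first over $j\ge l-1$ and then over $l$. The second term of \eqref{split} contributes at most
\[
c\int_{M_{j_2+1}}^{M_{j_1+1}}(1+\mathcal M\nu)^{\gamma'}\,d\xi\le c\,(M_{j_1+1}-M_{j_2+1})^{1-\gamma'},
\]
where we used \eqref{kol}. Lemma \ref{lem.step} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\kappa=\sup_Qg$. Suppose that $j\ge j_0$ and $M_j>\kappa$. The sequence $M_i$ is nonincreasing, so Lemma \ref{lem.sum} gives
\[
(M_j-\kappa)(W_{j+1}-W_{j_0})\le c .
\]
Also $M_j-\kappa\le2N$ and $W_{j_0}\le c$. Hence $M_j-\kappa\le c/(1+W_j)$ for all $j\ge0$, and \eqref{WW} gives \eqref{main}.
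\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.stefan}]
By \eqref{WW}, the first assertion follows if we show that
\begin{equation}\label{exp}
\esssup_{Q_{r_j}}u-\kappa\le c\exp(-W_j/c)\qquad(j\ge0)
\end{equation}
for every $\kappa$ as in \eqref{kappa}.

\emph{Step 1. Suppose $\nu=0$.} Then $\lambda_j=0$. The numbers $U_j=2^\alpha(M_{j+1}-\kappa)+H_j$ satisfy
\[
U_{j+1}=U_j-(1-2^{-\alpha})H_j,
\]
because $H_{j+1}=2^{-\alpha}H_j+2^\alpha h_{j+2}$. If $j\ge j_0$ and $M_{j+1}\ge\kappa$, then Lemma \ref{lem.step} and \eqref{delta} give $U_j\delta_j\le cH_j$. Thus $U_{j+1}\le\exp(-\delta_j/c)U_j$. By iteration,
\begin{equation}\label{U}
M_{j+1}-\kappa+H_j\le c\exp(-W_j/c)\quad\text{whenever }M_{j+1}\ge\kappa .
\end{equation}
This proves \eqref{exp} when $\kappa\ge0$ or $M_0<0$.

\emph{Step 2. Suppose $\kappa<0\le M_0$.} The numbers $M_j$, $H_j$ and $W_j$ do not depend on $\kappa$, so \eqref{U} also holds with $0$ in place of $\kappa$. Combine this with Lemma \ref{lem.sum} at the level $\kappa$. Whenever $j_0\le j_1\le j_2$ and $M_{j_2+1}\ge0$, we get
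\begin{equation}\label{cross}
|\kappa|\,(W_{j_2+1}-W_{j_1})\le c\,(H_{j_1}+M_{j_1+1})^{1-\gamma'}\le c\exp(-W_{j_1}/c).
\end{equation}
Put $w=\ln(2N/|\kappa|)\ge\ln2$. There is a constant $c_2$ such that the right side of \eqref{cross} is at most $c|\kappa|$ once $W_{j_1}\ge c_2w$. Take for $j_1$ the first index $\ge j_0$ with this property, if there is one. Since $\delta_j\le c$, we conclude in either case that, for some constant $c_3$,
\begin{equation}\label{passed}
W_j\le c_3w\quad\text{whenever }M_j\ge0,\qquad\text{and}\qquad\delta_j\le c_3w\quad\text{for all }j.
\end{equation}

If $W_j\le4c_3w$, then $|\kappa|=2N\exp(-w)\le2N\exp(-W_j/(4c_3))$. Moreover $(M_j)_+\le c\exp(-W_j/c)$ by Step 1. Adding these two bounds gives \eqref{exp}.

If $W_j>4c_3w$, let $j_*$ be the first index with $W_{j_*}>c_3w$. By \eqref{passed}, $M_{j_*}<0$ and $W_{j_*}\le2c_3w\le W_j/2$. Start again from the cylinder $Q_{r_{j_*}}$, with the same $\kappa$ and with $N$ replaced by $cN$ to account for the tail. There $\nu=0$, so Step 1 gives
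\[
\esssup_{Q_{r_j}}u-\kappa\le c\exp(-(W_j-W_{j_*})/c)\le c\exp(-W_j/(2c)).
\]
This proves \eqref{exp}.

For the H\"older estimate, return to a general $\cR$ and apply the first assertion in $Q_\rho(z_0)$ with $\rho=\sqrt{r\cR}$. The tail there is at most $cN$, and $W(r,\rho)\ge\frac12\delta_0\ln(\cR/r)$. Hence
\[
\essosc_{Q_r(z_0)}u\le c_g(r/\cR)^{\alpha_g/2}+c\,(r/\cR)^{\delta_0/c}.\qedhere
\]
\end{proof}

\section{Proof of the Wiener Criterion}\label{s6}
\begin{proof}[Proof of Theorem \ref{thm.wiener}]
(1) Fix $u$, $g$ and $t_0\in(0,T]$. For small $\cR$ and $r<\cR$, put $t_r=\min\{t_0+r^{sp}/2,T\}$. The cylinder $Q_r(x_0,t_r)$ is a neighbourhood of $(x_0,t_0)$ in $\R^n\times(0,T]$. Theorem \ref{thm.main} applies in $Q_{\cR}(x_0,t_r)$, with $N$ and $L$ independent of $r$ and $\cR$. Let $r\to0$, so that $W(r,\cR)\to\infty$. Then let $\cR\to0$ and use the continuity of $g$. This gives \eqref{limit}.

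(2) We use the elliptic criterion of \cite{KLL23} in the following form \cite[Theorem 1.7]{BBK24}. Let $k$ be independent of time, and let $g(x)=\min\{1,|x-x_0|\}$. Let $U$ be the weak solution of $\mathcal LU=0$ in $\Omega$, continuous in $\Omega$, with $U-g\in W_0^{s,p}(\Omega)$. Then $U(x)\to0$ as $\Omega\ni x\to x_0$ if and only if $W(0,1)=\infty$.

By the comparison principle, $0\le U\le1$. So $u(x,t)=U(x)$, with the time-independent selection $e=U+\min\beta(U)$, is a bounded weak solution of \eqref{eq} with datum $g$. If $W(0,1)<\infty$, then $U$ does not tend to $0$ at $x_0$. Since $U$ is continuous in $\Omega$, \eqref{limit} fails for every $t_0$.
\end{proof}

\end{document}
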